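\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\eps}{\varepsilon}
\newcommand{\bF}{\overline F}
\newcommand{\bU}{\overline U}
\newcommand{\bT}{\overline T}

\title{An elementary determination of the optimal release\\ of sterile mosquitoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A population of disease-carrying mosquitoes can be reduced by flooding it with males that are unable to reproduce. For a model with two compartments, Almeida, Duprez, Privat and Vauchelet described the cheapest release protocol that brings the females down to a given level at a given time. In this article we give a short proof of their theorem, without adjoint state or switching function. When the number of females is taken as the independent variable, the cost becomes an integral that can be minimized pointwise, and the problem comes down to minimizing $y+A/y$. The proof also yields the singular arc in closed form and a formula for the duration of the optimal campaign.
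\end{abstract}

\section{Introduction}

In the sterile insect technique, males are reared, sterilized and set free, so that a large share of the matings in a wild population leave no offspring. Rearing is expensive, and one would like to reach a given reduction of the population with as few males as possible.

A compartmental model of the technique for mosquitoes is studied in \cite{SBD}. Optimal release programs for a related model are computed in \cite{BCDV}, and singular arcs under uncertain parameters are considered in \cite{AMS}. In \cite{ADPV}, Almeida, Duprez, Privat and Vauchelet reduce the model of \cite{SBD} to two equations. Their main result, \cite[Theorem 3.3]{ADPV}, says that an optimal release consists of a constant arc, a singular arc and an arc without release, and that it is unique for long horizons. Their proof derives first order conditions, bounds the adjoint state, and classifies the extrema of the switching function by expanding its second derivative. Long horizons then require the asymptotic behavior of the system, and uniqueness an analyticity argument.

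In this paper, we replace these steps by one comparison. Let $F$ and $M$ be the numbers of females and of sterile males. The cost is $M(T)+\delta_s\int M\,dt$, where $\delta_s$ is a death rate. Add a price $q$ for time and write $dt=dF/F'$. For each value of $F$, the resulting integrand $(M+q)/|F'|$ is an increasing affine function of $y+A/y$, where $y$ is a translate of $M$. It is therefore least on an explicit curve $M=S_q(F)$. The two bounds on the control keep the trajectory below two curves $B$ and $Z$, so the best it can do is to follow $\min(B,S_q,Z)$. The three arcs, the uniqueness and the behavior for long horizons are all read off this formula.

Writing the cost of a planar problem as a line integral goes back to Miele \cite{Miele}. Staying as close to a pointwise minimizer as the constraints allow is the principle of most rapid approach of \cite{SS,Sethi}. The work closest in method is that of Molina and Rapaport \cite{MR1,MR2}, who use Green's theorem to prove that null--singular--null strategies minimize a peak under a budget constraint. Our preliminary Lemma~\ref{lem:basic} follows \cite{ADPV}, with a shorter form of their argument of cutting out a time interval. No result of these papers is used below.

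Section~\ref{sec:model} presents the model and a few of its properties, which are proved in Appendix~\ref{app}. The theorem is stated in Section~\ref{sec:opt} and proved in Section~\ref{sec:proof}. Section~\ref{sec:comments}, which is not needed for the proof, discusses the conditions on the horizon and on the maximal release rate.

\section{Mathematical modelling}\label{sec:model}

\subsection{The reduced model}

Let $F(t)$ denote the fertilized females, $M(t)$ the sterile males (written $M_s$ in \cite{ADPV}) and $u(t)\geq0$ the release rate. The system of \cite{ADPV} is
\begin{equation}\label{S}\tag{$\mathcal S$}
F'=f(F,M),\qquad M'=u-\delta_sM,
\end{equation}
where, for $x>0$ and $m\geq 0$,
\[
f(x,m)=\frac{\nu(1-\nu)\beta_E^2\nu_E^2x^2}
{\big(\frac{\beta_Ex}{K}+\nu_E+\delta_E\big)\big((1-\nu)\nu_E\beta_Ex+\delta_M\gamma_sm(\frac{\beta_Ex}{K}+\nu_E+\delta_E)\big)}-\delta_Fx .
\]
All the parameters are positive. They are the oviposition and hatching rates $\beta_E,\nu_E$, the death rates $\delta_E,\delta_M,\delta_F,\delta_s$, the egg capacity $K$, the competitiveness $\gamma_s$ of sterile males, and the proportion $\nu<1$ of females. We assume throughout that
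\[
\mathcal R_0:=\frac{\nu\beta_E\nu_E}{\delta_F(\nu_E+\delta_E)}>1\qquad\text{and}\qquad 2\delta_s>\delta_F .
\]
Let us set
\[
a=\frac{K(\nu_E+\delta_E)}{\beta_E},\quad k=\frac{(1-\nu)\nu_EK}{\gamma_s\delta_M},\quad c=\frac{\nu\gamma_s\delta_M}{1-\nu},\quad \bF=a(\mathcal R_0-1),
\]
\[
h(x)=\frac{kx}{a+x},\qquad \phi(x)=h(x)\,\frac{\bF-x}{a+x}.
\]
Then $ck=\delta_F\mathcal R_0a$, and the nonlinearity takes the two simple forms
\begin{equation}\label{eq:f}
f(x,m)=\frac{c\,h(x)^2}{m+h(x)}-\delta_Fx=-\delta_Fx\,\frac{m-\phi(x)}{m+h(x)} .
\end{equation}
We denote partial derivatives by subscripts. Thus $f_m<0$, the females decrease exactly when $M>\phi(F)$, and $(\bF,0)$ is the positive equilibrium without release. Since $\phi=h\,(\mathcal R_0-1-\mathcal R_0h/k)$, we also have
\begin{equation}\label{eq:Ustar}
\delta_s\phi\leq U^*:=\frac{\delta_sk(\mathcal R_0-1)^2}{4\mathcal R_0}.
\end{equation}
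The numbers $\bF$ and $U^*$ are those of \cite{ADPV}.

\subsection{Properties of the dynamical system}

A target level $\eps\in(0,\bF)$ is fixed from now on.

\begin{proposition}\label{prop:dyn}\leavevmode
\begin{enumerate}
\item If two solutions of \eqref{S} satisfy $F_1(\alpha)=F_2(\alpha)$ and $M_1\geq M_2$ on $[\alpha,\beta]$, then $F_1(\beta)\leq F_2(\beta)$, strictly unless $M_1\equiv M_2$ there. In particular, a solution issued from $(\bF,0)$ rests there until the releases begin, and satisfies $M>0$ and $0<F<\bF$ afterwards.
\item For $u\equiv\bU>U^*$, the solution issued from $(\bF,0)$ has $F'<0$ for $t>0$ and reaches $F=\eps$ at a finite time $\bT=\bT(\bU)$. Until then it follows the graph of a continuous function $B$ on $[\eps,\bF]$. On $[\eps,\bF)$ this function is smooth, with $B>\phi$ and $B'<0$.
\item For $u\equiv0$ and $z\geq\phi(\eps)$, the solution passing through $(\eps,z)$ comes from the line $F=\bF$ in finite time, along the graph of a continuous function $Z_z$ on $[\eps,\bF]$. On $(\eps,\bF]$ this function is smooth, with $Z_z>\phi$ and $Z_z'>0$. It increases with $z$. If $z=\phi(\eps)$, then $F'>0$ at all times after the passage through $(\eps,z)$.
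\end{enumerate}
\end{proposition}

\section{Optimal control problem}\label{sec:opt}

\subsection{Statement of the problem and main result}

System \eqref{S} starts from $(F,M)(0)=(\bF,0)$. Given a horizon $T$ and a maximal rate $\bU$, a control $u\in L^\infty(0,T)$ is \emph{admissible} if $0\leq u\leq\bU$ a.e.\ and $F(T)\leq\eps$. The problem is
\begin{equation}\label{P}\tag{$\mathcal P$}
\boxed{J_{T,\bU}:=\inf_{u\text{ admissible}}J(u),\qquad J(u):=\int_0^Tu(t)\,dt,}
\end{equation}
with $\inf\emptyset=+\infty$. The statement involves the singular feedback of \cite{ADPV},
\begin{equation}\label{eq:sigma}
\sigma:=\frac{f_mf_x+\delta_s\,m\,f_{mm}-f f_{xm}}{f_{mm}},
\end{equation}
and the following objects, where $q\geq0$. None of them depends on $T$ or $\bU$:
\begin{equation}\label{eq:Sq}
S_q:=\phi+\sqrt{(\phi+q)(\phi+h)},\qquad
\mu^*:=\min(S_0,Z_{\phi(\eps)}),\qquad
T^*:=\int_\eps^{\bF}\frac{dx}{|f(x,\mu^*(x))|}.
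\end{equation}

\begin{theorem}\label{thm}
Let $\bU>U^*$. Admissible controls exist if and only if $T\geq\bT(\bU)$, and Problem \eqref{P} then has a solution.
\begin{enumerate}
\item \textsf{Value.} We have $J_{T,\bU}\leq\bU\,\bT$, and $J_{T,\bU}$ is non-increasing in $T$ and in $\bU$.
\item \textsf{Control.} For every $U_1>U^*$ there is $U_2\geq U_1$ with the following properties. If $T\geq\bT(U_1)$ and $\bU>U_2$, then for every solution $u^*$ there are $0\leq t_0\leq t_1\leq T$ such that
\begin{enumerate}
\item $u^*\equiv0$ or $u^*\equiv\bU$ on $(0,t_0)$;
\item $u^*=\sigma(F,M)\in(0,\bU)$ on $(t_0,t_1)$;
\item $u^*\equiv0$ on $(t_1,T)$.
\end{enumerate}
If $\bU>U_2$, then $\bT(\bU)<T^*<+\infty$, and for every $T>T^*$ the solution is unique. It has the above form with $0<t_0<t_1<T$, it vanishes on $(0,t_0)$, and its cost does not depend on $T$. More precisely, $t_0=T-T^*$ and $M=\mu^*(F)$ on $[t_0,T]$.
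\item \textsf{Trajectory.} Every optimal trajectory satisfies $F(T)=\eps$, $F>\eps$ on $[0,T)$ and $F'\leq0$ on $[0,T]$. If $\bU>U_2$, $T>T^*$ and $u^*$ is extended by $0$, then $F'(T)=0$ and $F'>0$ on $(T,+\infty)$. Thus, the initial rest at $\bF$ aside, the only local minimum of $F$ is at $T$, and it is global.
\end{enumerate}
\end{theorem}

\subsection{Comparison with the original statement}

This is \cite[Theorem 3.3]{ADPV} with its quantifiers written out. The formulas \eqref{eq:Sq} are additional, and the hypothesis $\delta_s>\delta_M$ made there is not needed. Two points deserve a comment.

In (ii), the original statement first fixes a feasible horizon and then takes $\bU$ large enough. Our threshold $U_2$ serves for this horizon and for all longer ones. In general no threshold serves for all $T>\bT(\bU)$ at once, by Proposition~\ref{prop:counter}.

In (iii), the conditions that $\bU$ is large and $T>T^*$ are those under which $F'(T)=0$ is proved in \cite{ADPV}, although that item of their statement does not repeat them. Section~\ref{sec:terminal} shows that a long horizon is necessary, and that a large $\bU$ is not.

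\section{Proof of the main result}\label{sec:proof}

\subsection{Existence and monotonicity}

Since $(\bF,0)$ is an equilibrium, any control can be \emph{delayed} by inserting an initial period without release. This shifts the trajectory in time and keeps the cost.

\begin{lemma}\label{lem:basic}
The existence statement, item {\rm(i)} and the first sentence of item {\rm(iii)} of Theorem~\ref{thm} hold. Moreover, for $T\geq\bT$,
\begin{equation}\label{star}\tag{$\star$}
\text{no control $0\leq u\leq\bU$ of cost at most $J_{T,\bU}$ achieves $F(t)<\eps$ at a time $t\leq T$.}
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:dyn}(i), the control $u\equiv\bU$ minimizes $F(T)$. So admissible controls exist exactly when $T\geq\bT$. A minimizing sequence has a weak-$*$ convergent subsequence. Along it, $M(t)=\int_0^te^{-\delta_s(t-r)}u(r)\,dr$ converges pointwise and boundedly, so $F$ converges uniformly by Gronwall's lemma. The limit is therefore a solution. Item (i) follows by delaying controls and by inclusion of the admissible sets.

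A control contradicting \eqref{star} could be stopped at $t$, delayed by $T-t$ and multiplied by a factor slightly less than $1$. It would then be admissible and cost less than $J_{T,\bU}$. Hence \eqref{star} holds, and an optimal trajectory has $F\geq\eps=F(T)$.

Suppose that $F'(\beta)>0$ for some $\beta<T$, and let $\alpha$ be the first time at which $F$ takes the value $F(\beta)$. Then $F'(\alpha)\leq0$, so $\alpha<\beta$ and $M(\alpha)>M(\beta)$. Cut the interval $(\alpha,\beta)$ out of the control. The remaining releases now start from the same number of females and from more sterile males. They lead to $F<\eps$ by Proposition~\ref{prop:dyn}(i), against \eqref{star}. Thus $F'\leq0$.

Finally, if $F(t)=\eps$ with $t<T$, then $F\equiv\eps$ and $u^*\equiv\delta_s\phi(\eps)>0$ on $(t,T)$. Stopping at $t$ and delaying would be cheaper.
\end{proof}

\subsection{Three curves in the phase plane}

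We call \emph{profile} a continuous function $\mu$ on $[\eps,\bF]$ which is piecewise $C^1$ and greater than $\phi$ on $(\eps,\bF)$, and for which
\[
\tau(\mu):=\int_\eps^{\bF}\frac{dx}{|f(x,\mu(x))|}<+\infty .
\]
Define $F(t)$ by $t=\int_{F(t)}^{\bF}dx/|f(x,\mu(x))|$ and put $M=\mu(F)$. This pair runs through the graph of $\mu$ from right to left in time $\tau(\mu)$, and it solves \eqref{S} with the control
\begin{equation}\label{eq:control}
u=\delta_s\mu(F)+\mu'(F)\,f(F,\mu(F)).
\end{equation}
Raising a profile shortens its duration $\tau$, because $f_m<0$. The functions $B$ and $Z_z$ are profiles, with controls $\bU$ and $0$. They bound all the other trajectories.

\begin{lemma}\label{lem:barrier}
Suppose that a control $0\leq u\leq\bU$ steers $(\bF,0)$ at time $s$ to $(\eps,z)$ at time $T$, with $\eps<F<\bF$ in between. Then $z\geq\phi(\eps)$ and $M\leq\min(B,Z_z)(F)$ on $[s,T]$.
\end{lemma}

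\begin{proof}
The first claim says that $F'(T)\leq0$, which is clear. Let $D=M-B(F)$. Where $D>0$, we have $F'<f(F,B(F))$. Since $B'<0$, this gives $B'(F)F'>\bU-\delta_sB(F)$ by \eqref{eq:control}, hence $(e^{\delta_st}D)'<0$. As $D(s)=0$, it follows that $D\leq0$.

Now let $D=M-Z_z(F)$. Since $Z_z'>0$, we get in the same way $Z_z'(F)F'<-\delta_sZ_z(F)$ and $(e^{\delta_st}D)'>0$ where $D>0$. As $D(T)=0$, again $D\leq0$.
\end{proof}

The third curve comes from the cost. For $q\geq0$, $x\in(\eps,\bF)$ and $y=m-\phi(x)>0$, formula \eqref{eq:f} gives
\begin{equation}\label{eq:L}
L_q(x,m):=\frac{m+q}{|f(x,m)|}=\frac1{\delta_Fx}\Big(y+\frac{(\phi+q)(\phi+h)}{y}+2\phi+h+q\Big).
\end{equation}
Hence \emph{$L_q(x,\cdot)$ decreases strictly on $(\phi(x),S_q(x)]$ and increases strictly afterwards}.

\begin{lemma}\label{lem:singular}
The function $S_q$ is a profile. Its control is $\sigma(F,M)$, and it is positive.
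\end{lemma}

\begin{proof}
The duration is finite because $S_q-\phi\geq\sqrt{\phi h}$ and the zero of $\phi$ at $\bF$ is simple. On the graph of $S_q$ we have $\partial_mL_q=0$, that is, $f=(M+q)f_m$. Differentiating in time gives
\[
f_xf=(M+q)(f_{xm}f+f_{mm}M').
\]
After division by $M+q$, this reads $f_xf_m=f_{xm}f+f_{mm}M'$, which means $M'+\delta_sM=\sigma$.

For the sign, the first form of \eqref{eq:f} yields
\[
\frac{f_m}{f_{mm}}=-\frac{m+h}2,\qquad \frac{f_{xm}}{f_{mm}}=-\frac{mh'}{h},\qquad
f_x=\frac{h'}{h}\,\frac{2m+h}{m+h}\,(f+\delta_Fx)-\delta_F .
\]
Inserting these in \eqref{eq:sigma} and using $1-xh'/h=x/(a+x)$, we find
\begin{equation}\label{eq:sign}
\sigma=\Big(\delta_s-\frac{\delta_F}2\Big)m+\frac{\delta_Fx}{a+x}\Big(m+\frac h2\Big)-\frac{h'}2\,f .
\end{equation}
This is positive wherever $f\leq0$.
\end{proof}

Let us put
\[
\Sigma(q):=\max\{\sigma(x,S_p(x)):\ \eps\leq x\leq\bF,\ 0\leq p\leq q\},
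\]
and, for a given $z\geq\phi(\eps)$,
\[
\mu_q:=\min(B,S_q,Z_z).
\]
Then $\mu_q(\bF)=0$ and $\tau(\mu_q)\leq\tau(\mu_0)\leq\tau(B)+\tau(S_0)+\tau(Z_z)<+\infty$. By dominated convergence, $\tau(\mu_q)$ is continuous in $q$.

\begin{lemma}\label{lem:order}
If $\bU>\Sigma(q)$, then $\mu_q$ is a profile whose control is successively $\bU$, $\sigma\in(0,\bU)$ and $0$, where some arcs may be missing. If moreover $q=0$, then $S_0\leq B$ and the first arc is missing.
\end{lemma}

\begin{proof}
By \eqref{eq:control}, a profile with control $u$ has slope $(u-\delta_sm)/f(x,m)$ at the point $(x,m)$. Here $f<0$, and the controls of $B$, $S_q$, $Z_z$ satisfy $\bU>\sigma>0$. So each of $B-S_q$, $S_q-Z_z$ and $B-Z_z$ has a negative derivative wherever it vanishes in $(\eps,\bF)$. Each therefore vanishes at most once there, and is positive to the left of its zero. As $x$ decreases, the lowest curve can thus change only in the order $B$, $S_q$, $Z_z$.

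If $q=0$, then $S_0(\bF)=0$, and Lemma~\ref{lem:barrier} applied to the trajectory along $S_0$ gives $S_0\leq B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

Let $u^*$ be a solution, $s$ the time at which its releases begin, and $z=M(T)$. On $(s,T)$ we have $M>0$, $\eps<F<\bF$ and $F'\leq0$, by Proposition~\ref{prop:dyn} and Lemma~\ref{lem:basic}. By Lemma~\ref{lem:barrier}, $z\geq\phi(\eps)$ and
\begin{equation}\label{eq:below}
M\leq\min(B,Z_z)(F).
\end{equation}

\medskip\noindent\textbf{Step 1: the price of time.}
Let $Q(z):=Z_z(\bF)^2/h(\eps)$. Since $S_q\geq\sqrt{q\,h(\eps)}$, we have $\mu_{Q(z)}=\min(B,Z_z)$. Then \eqref{eq:below} gives $-F'\leq|f(F,\mu_{Q(z)}(F))|$, whence $\tau(\mu_{Q(z)})\leq T$. Let $q\in[0,Q(z)]$ be the least number such that $\tau(\mu_q)\leq T$. By continuity,
\begin{equation}\label{eq:slack}
q=0\qquad\text{or}\qquad\tau(\mu_q)=T .
\end{equation}

\medskip\noindent\textbf{Step 2: the comparison.}
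Assume that $\bU>\Sigma(q)$. Let $v$ be the control which waits during $T-\tau(\mu_q)$ and then follows $\mu_q$. It is admissible and has the form (a)--(c), by Lemma~\ref{lem:order} and \eqref{eq:slack}. We claim that $u^*=v$.

By \eqref{eq:L}, $\mu_q(x)$ is the only minimizer of $L_q(x,\cdot)$ on $(\phi(x),\min(B,Z_z)(x)]$. Together with \eqref{eq:below}, this gives
\begin{equation}\label{eq:key}
M+q\geq L_q(F,\mu_q(F))\,|F'|\quad\text{on }(s,T),
\end{equation}
with equality only where $M=\mu_q(F)$. (Where $F'=0$, the inequality is strict because $M>0$.) Now integrate, using $u=M'+\delta_sM$ for both controls and $\mu_q(\eps)\leq z$:
\begin{align*}
J(u^*)+\delta_sqT&\geq z+\delta_s\int_s^T(M+q)\,dt\\
&\geq\mu_q(\eps)+\delta_s\int_\eps^{\bF}L_q(x,\mu_q(x))\,dx
=J(v)+\delta_sq\,\tau(\mu_q).
\end{align*}
By \eqref{eq:slack}, $q\,\tau(\mu_q)=qT$. Since $u^*$ is optimal, equality holds throughout, and hence in \eqref{eq:key}. So $M=\mu_q(F)$ on $(s,T)$, which means that $s=T-\tau(\mu_q)$ and $u^*=v$.

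\medskip\noindent\textbf{Step 3: the threshold.}
Given $U_1>U^*$, set $C=U_1\bT(U_1)$. If $T\geq\bT(U_1)$ and $\bU\geq U_1$, item (i) gives $z\leq J(u^*)\leq C$, so $q\leq Q(z)\leq Q(C)$. Step~2 therefore applies as soon as
\[
\bU>U_2:=\max\big(U_1,\Sigma(Q(C))\big).
\]
This proves (a)--(c).

\medskip\noindent\textbf{Step 4: long horizons.}
Let $\bU>U_2$, so that $\bU>\Sigma(0)$ and $S_0\leq B$. The function $\mu^*$ is the profile $\mu_0$ for $z=\phi(\eps)$, so $T^*=\tau(\mu^*)$ is finite. Since $\mu^*\leq B$, with strict inequality at $\eps$, we have $T^*>\tau(B)=\bT$.

Let $T>T^*$. Whatever the value of $z$, we have $\mu_0\geq\mu^*$, hence $\tau(\mu_0)<T$. Thus $q=0$, Step~2 applies, and $s>0$. If $F'(T)$ were negative, then extending $u^*$ by $0$ and starting it slightly earlier would contradict \eqref{star}. So $F'(T)=0$, that is, $z=\phi(\eps)$ and $\mu_0=\mu^*$.

Every solution therefore waits until $t_0=T-T^*$ and then follows $\mu^*$. The solution is thus unique, and its cost does not depend on $T$. Both arcs of $\mu^*$ are present, because $S_0(\bF)=0<Z_{\phi(\eps)}(\bF)$ and $S_0(\eps)>\phi(\eps)=Z_{\phi(\eps)}(\eps)$. Hence $0<t_0<t_1<T$. Finally, $F'>0$ on $(T,+\infty)$ by Proposition~\ref{prop:dyn}(iii). Together with Lemma~\ref{lem:basic}, this proves the theorem.\qed

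\section{Comments on the horizon and on the maximal rate}\label{sec:comments}

In this section we check that the conditions in Theorem~\ref{thm} lose nothing that the original statement could be taken to assert about short horizons, and we extend (iii) to small maximal rates. Put $T_0=\delta_F^{-1}\log(\bF/\eps)$. By \eqref{eq:f}, we have $\bT(\bU)>T_0$, and $\bT(\bU)\to T_0$ as $\bU\to+\infty$.

\subsection{The terminal condition}\label{sec:terminal}

The equality $F'(T)=0$ fails for short horizons. Indeed, it means $M(T)=\phi(\eps)$, which forces $M\leq\phi(\eps)e^{\delta_sT}$ on $[0,T]$. For $T\leq T_0+1$, formula \eqref{eq:f} then gives $F'/F\geq-\delta_F+\eta$, with $\eta>0$ independent of $T$ and $\bU$. Hence $\delta_F(T-T_0)\geq\eta T_0$. So if $T>T_0$ is close to $T_0$, every optimal trajectory has $F'(T)<0$, however large $\bU$ is.

For long horizons, on the other hand, $\bU$ need not be large.

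\begin{proposition}
For every $\bU>U^*$ there is $T^\sharp$ such that $J_{T,\bU}$ is constant for $T>T^\sharp$, and all the conclusions of Theorem~\ref{thm}{\rm(iii)} hold for such $T$.
\end{proposition}

\begin{proof}
Let $y=\sqrt{\phi(\phi+h)}$ and $0<\theta<1$. By \eqref{eq:control}, the profile $\phi+\theta y$ has the control
\[
\delta_s(\phi+\theta y)-\theta\,\delta_Fx\,\frac{y\phi'+\theta(y^2)'/2}{\phi+\theta y+h}.
\]
This is positive on an interval ending at $\bF$ and independent of $\theta$, on which $\phi'$ and $(y^2)'$ are negative. As $\theta\to0$, it tends uniformly to $\delta_s\phi\leq U^*$. So it lies in $(0,\bU)$ for a small $\theta$, which we fix. As in Lemma~\ref{lem:order}, $\rho:=\min(\phi+\theta y,Z_{\phi(\eps)})$ is a profile with control in $[0,\bU]$. Moreover $\rho\leq S_0$.

Along an optimal trajectory, $M-\rho(F)$ vanishes at $s$ and is non-negative at $T$. Suppose that it is negative on some maximal interval. Following $\rho$ between the two end states takes no longer, and by \eqref{eq:L} it costs strictly less, as in Step~2. After a delay, this contradicts optimality. So $M\geq\rho(F)$, and $T-s\leq T^\sharp:=\tau(\rho)$.

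If $T>T^\sharp$, then $s>0$, and (iii) follows as in Step~4. Changing the waiting time makes $u^*$ admissible for any other horizon beyond $T^\sharp$, so the value is constant.
\end{proof}

\subsection{Dependence of the threshold on the horizon}

The proof in \cite{ADPV} treats the bound $M\leq\bU\,\bT$ as independent of $\bU$, and this would give one threshold for all $T>\bT(\bU)$. Such a threshold need not exist.

\begin{proposition}\label{prop:counter}
Let $\delta_s=\delta_F=1>\delta_M$, $\mathcal R_0=1+3e^{11}$ and $\eps=3a$. For every sufficiently large $\bU$, there is $T>\bT(\bU)$ for which no solution of \eqref{P} has the form {\rm(a)--(c)}.
\end{proposition}

\begin{proof}
Here $T_0=11$, and \eqref{eq:sign} gives $\sigma\geq\frac54M+\frac38h$ along optimal trajectories. For large $\bU$, Theorem~\ref{thm}(i) provides horizons with $J_{T,\bU}\leq6\bU$. Let $T$ be the least one, which exists by the compactness argument of Lemma~\ref{lem:basic}. We have $T>\bT$, since $J_{\bT,\bU}=\bU\,\bT>11\bU$. We also have $J_{T,\bU}=6\bU$. Otherwise, for a solution $u^*$ and a small $\eta>0$, the control $u^*+\eta(\bU-u^*)$ would reach $\eps$ before $T$ within this budget.

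Suppose that a solution $u^*$ has the form (a)--(c). On $(t_0,t_1)$ we have $M'\geq M/4$, so $u^*=M'+M\leq5M'$. Since $M<\bU$, this arc costs at most $5\bU$. Hence $u^*\equiv\bU$ on $(0,t_0)$, with $1\leq t_0\leq6$. Then $M(t_0)\geq\bU/2$, so $t_1-t_0\leq4\log2<3$. It follows that $T-t_1>2$.

By linearization of \eqref{S}, the derivative of $F(T)$ in the direction of a perturbation $w$ of the control is $-\int_0^TIw\,dt$, where
\[
I(t)=\int_t^Te^{t-r}g(r)\,dr,\qquad g(t)=-f_m(F(t),M(t))\exp\int_t^Tf_x(F,M)\,dr>0 .
\]
On $(t_1,T)$, definition \eqref{eq:sigma} gives $g'/g=-\sigma f_{mm}/f_m=2\sigma/(M+h)\geq3/4$. Therefore
\[
I'(t_1)=I(t_1)-g(t_1)\geq g(t_1)\Big(\int_0^2e^{-r/4}\,dr-1\Big)>0 .
\]
Moving a small part of the release from just before $t_1$ to just after $t_1$ thus makes $F(T)<\eps$ at the same cost. This contradicts \eqref{star}.
\end{proof}

\section{Conclusion}

When the maximal release rate is large enough, an optimal trajectory is the lower envelope of three curves: the orbit of maximal release, a curve $S_q$ on which the cost is pointwise least, and an orbit without release. The horizon fixes the price of time $q$, which vanishes for $T>T^*$. In that case the protocol is easy to state. After waiting until $T-T^*$, one keeps the number of sterile males equal to $\phi(F)+\sqrt{\phi(F)(\phi(F)+h(F))}$. One stops as soon as the males already in the field suffice to bring the females down to $\eps$.

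\appendix
\section{Properties of the dynamical system}\label{app}

\subsection*{Proof of Proposition~\ref{prop:dyn}}

By \eqref{eq:f}, $-\delta_Fx\leq f\leq\delta_F(\mathcal R_0-1)x$. So solutions are global and $F$ stays positive.

In (i), the difference $D=F_1-F_2$ vanishes at $\alpha$ and solves
\[
D'=\kappa(t)D+f(F_2,M_1)-f(F_2,M_2)
\]
for some continuous $\kappa$. Since $f_m<0$, the claim follows by variation of constants. The last assertion of (i) is the comparison with the equilibrium.

For a constant control we have $F''=f_xF'+f_mM'$. Hence $F'e^{-\int f_x}$ decreases strictly when $M'>0$ and increases strictly when $M'<0$.

In (ii), $M=\bU(1-e^{-\delta_st})/\delta_s$ has $M'>0$, and $F'(0)=0$. So $F'<0$ for $t>0$. The limit of $M$ exceeds $\max\phi$ by \eqref{eq:Ustar}. Since $h\leq k$, formula \eqref{eq:f} shows that $F'/F$ is eventually below a negative constant, and $F$ reaches $\eps$. The orbit is a graph with slope $M'/F'<0$, and it lies above $\phi$ because $F'<0$.

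In (iii), $M'<0$. At the point $(\eps,z)$ we have $F'\leq0$, with equality when $z=\phi(\eps)$. So $F'<0$ at all earlier times and, in the case of equality, $F'>0$ at all later times. Backward in time $M\to+\infty$, so $F'/F$ is below a negative constant at all sufficiently early times, and the line $F=\bF$ is reached in finite time. The orbit is a graph above $\phi$ with slope $M'/F'>0$. Distinct orbits do not meet, so $Z_z$ increases with $z$.\qed

\end{document}
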